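\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{ex}[defn]{Example}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rem}[defn]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\en}{E\ensuremath{_0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\m}{\mathrm{M}}
\newcommand{\n}{\mathrm{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bog}{\mathrm{b}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gt}{\mathbin{\hat{\otimes}}}
\newcommand{\ip}[1]{\langle #1\rangle}
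\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Classification of CAR flows on type III factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the CAR flows and the even CAR flows of all ranks up to cocycle conjugacy. For the flows associated with $1\otimes R$, the unitary equivalence class of $R-R^2$ is a complete invariant. This solves a problem of Margetts and Srinivasan, who proved the invariance of the rank. We also decide when a CAR flow is cocycle conjugate to an even CAR flow. For Toeplitz CAR flows whose symbol satisfies $\int\tr(\Phi-\Phi^2)=\infty$, we show that every cocycle conjugacy is locally a constant Bogoliubov transformation. For aperiodic symbols of finite rank this leads to a necessary and sufficient condition for cocycle conjugacy, with no regularity assumed. It reduces to equality modulo $L^2$ for slowly varying symbols, but not in general.
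\end{abstract}

\maketitle

\section{Introduction}

CAR flows are obtained by shifting the generators of the CAR algebra along a half-line, in a quasi-free representation. Together with the CCR flows, they are the standard examples of \en-semigroups on type III factors. This paper is about their classification, and we begin with the equivalence relation involved.

\begin{defn}
An \en-semigroup on a von Neumann algebra $\m$ is a pointwise $\sigma$-weakly continuous semigroup $(\alpha_t)_{t\geq0}$ of normal unital $*$-endomorphisms, with $\alpha_0=\id$ and with $\alpha_t$ not surjective for $t>0$. An $\alpha$-cocycle is a strongly continuous family of unitaries $U_t\in\m$ such that $U_{s+t}=U_s\alpha_s(U_t)$.
\end{defn}

\begin{defn}
Two \en-semigroups $\alpha$ on $\m$ and $\beta$ on $\n$ are cocycle conjugate, written $\alpha\sim\beta$, if $\theta\circ\alpha_t=\Ad U_t\circ\beta_t\circ\theta$ for an isomorphism $\theta:\m\to\n$ and a $\beta$-cocycle $U$. They are conjugate if one can take $U_t=1$.
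\end{defn}

The theory goes back to Powers \cite{Pow}. On type I factors it is governed by Arveson's product systems, and the CAR flows there are classified by their index (see \cite{Arv}). More generally, a Toeplitz operator $0\leq A\leq1$ on $L^2((0,\infty),\kk)$ gives a Toeplitz CAR flow $\alpha^A$ on a factor $\m_A$, and by restriction an even flow $\beta^A$ (see Section \ref{pre}). The case in which $\m_A$ is of type I is studied in \cite{Arv} and \cite{IS}. When $A=1\otimes R$, with $R$ and $1-R$ injective, we write $\alpha^R,\beta^R$ and speak of CAR flows and even CAR flows. The factor is then of type III unless $R=\frac12$.

Cocycle conjugacy of quasi-free semigroups on these factors was considered by Amosov \cite{Am}. Under additional conditions on $R$, Bikram \cite{Bk} computed the relative commutants and the super-product system of $\alpha^R$, and Bikram and Markiewicz \cite{BM} separated its tensor powers. In \cite{MS1}, Margetts and Srinivasan distinguished the Clifford flows on the hyperfinite II$_1$ factor by their ranks, and in \cite{MS2} they classified the CCR flows on type III factors.

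In \cite{MS3}, the same authors used a cohomology for super-product systems to prove that the rank $\dim\kk$ is a cocycle conjugacy invariant of $\alpha^R$ and of $\beta^R$. They left open the classification within a fixed rank, where all the super-product systems are isomorphic.

In this paper we solve that problem for every rank, finite or infinite. We prove (Theorem \ref{main}) that
$$\alpha^{R_1}\sim\alpha^{R_2}\iff\beta^{R_1}\sim\beta^{R_2}\iff R_1-R_1^2\ \text{ is unitarily equivalent to }\ R_2-R_2^2,$$
and that $\alpha^R\sim\beta^R$ if and only if there is no $s\in\R$ with $R^{is}(1-R)^{-is}=-1$.

We then pass to Toeplitz CAR flows with a measurable symbol $\Phi$ satisfying $\int\tr(\Phi-\Phi^2)=\infty$. For all of these, the rank and the local quasi-equivalence class of the state, up to a constant Bogoliubov transformation, are invariants (Theorem \ref{rigid}). In finite rank, and under an aperiodicity condition, two such flows are cocycle conjugate if and only if, for some constant Bogoliubov transformation, the restriction to each bounded interval extends to an isomorphism of the factors (Theorem \ref{toep}). For slowly varying symbols this is an explicit $L^2$-condition (Theorem \ref{slow}). For general symbols the $L^2$-condition is not necessary, and local quasi-equivalence is not sufficient (Proposition \ref{counter}). Remark \ref{scope} lists the Toeplitz CAR flows which we do not classify.

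Our invariant is the family of relative commutants with the action of the semigroup, introduced in \cite{MS1} as the $C^*$-semiflow. Section \ref{abs} is a graded and equivariant form of the absorption technique of Araki and Woods \cite{AW}, combined with perturbations of the shift as in \cite{Am}. Section \ref{inner} uses approximately inner flips, as in \cite{Co}, and quasicentral approximate units in the sense of Voiculescu \cite{Vo}. In Section \ref{general} we adapt to endomorphisms the intertwining argument of Evans and Kishimoto \cite{EK} and the Rohlin method for flows of Kishimoto \cite{Ki} and of Masuda and Tomatsu \cite{MT}.

\section{Preliminaries}\label{pre}

Hilbert spaces are complex and separable, and inner products are linear in the second variable. We put $(f|g)=\operatorname{Re}\ip{f,g}$. An \emph{orthogonal map} is a real-linear surjective isometry, $j$ denotes a conjugation, and $\norm{\cdot}_2$ is the Hilbert--Schmidt norm. For bounded self-adjoint $X,Y$, bounded $Z$ and a Lipschitz function $\psi$, one has $\norm{\psi(X)Z-Z\psi(Y)}_2\leq\mathrm{Lip}(\psi)\norm{XZ-ZY}_2$ (see \cite{Kit}). Applying this to the absolute value and to off-diagonal $2\times2$ matrices, we get for all bounded $X,Y,Z$
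\begin{equation}\label{lip}
\norm{\,|X|Z-Z|Y|\,}_2\leq\norm{XZ-ZY}_2+\norm{X^*Z-ZY^*}_2.
\end{equation}

The CAR algebra $\A(H)$ has generators $a(f)$, antilinear in $f\in H$. It is also generated by the self-adjoint elements $u(f)=a(f)+a(f)^*$, which satisfy
$$u(f)u(g)+u(g)u(f)=2(f|g).$$
An orthogonal map $V$ induces the Bogoliubov transformation $\bog_V:u(f)\mapsto u(Vf)$. The grading is $\gamma=\bog_{-1}$. A map is \emph{graded} if it intertwines the gradings, a superscript $e$ denotes the even part, and $\gt$ is the graded tensor product. We shall often use the maps
$$\partial_hx=\tfrac12\big(u(h)x-\gamma(x)u(h)\big).$$
They are real-linear in $h$, and
$$\norm{\partial_hx}\leq\norm h\norm x,\qquad\partial_hu(f)=(h|f),\qquad\partial_h\partial_{h'}=-\partial_{h'}\partial_h.$$

By a \emph{covariance} we mean a positive contraction $A$ on $H$ with $A$ and $1-A$ injective. Let $\omega_A$ be the gauge-invariant quasi-free state with $\omega_A(a(f)a(g)^*)=\ip{f,Ag}$, and let $\m_A$ be the factor it generates. Write $c(\xi)$ for the sum of the creation and annihilation operators on the antisymmetric Fock space over $H\oplus H$, and $\Omega$ for the vacuum. The GNS representation is
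\begin{equation}\label{fock}
u(f)=c(\iota f),\qquad\iota f=A^{1/2}f\oplus j(1-A)^{1/2}f.
\end{equation}
The state $\omega_A$ is faithful on $\m_A$, with modular group $\sigma_s(a(f))=a(A^{-is}(1-A)^{is}f)$, and $\m_{A\oplus B}=\m_A\gt\m_B$.

We identify the complexification of the real space $H$ with $H\oplus H$ by $f\mapsto(f\oplus jf)/\sqrt2$. An orthogonal map $V$ then extends to a unitary $\tilde V$. Put
$$\tilde A=A\oplus j(1-A)j,\qquad d(A,B)=\norm{A^{1/2}-B^{1/2}}_2+\norm{(1-A)^{1/2}-(1-B)^{1/2}}_2.$$
The next theorem collects the facts about quasi-free states that we need.

\begin{thm}\label{qf}
Let $A$ and $B$ be covariances on $H$ and $H'$.
\begin{itemize}
\item[(i)] For an orthogonal map $V:H\to H'$, $\bog_V$ extends to an isomorphism $\m_A\to\m_B$ if and only if $\tilde V\tilde A^{1/2}-\tilde B^{1/2}\tilde V$ is Hilbert--Schmidt.
\item[(ii)] Let $H=H'$. If $d(A,B)<\infty$, in particular if $A-B$ is of trace class, then $\omega_A$ and $\omega_B$ are quasi-equivalent. Moreover $\norm{\omega_A-\omega_B}\leq c_0\,d(A,B)$ for an absolute constant $c_0$.
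\item[(iii)] Let $H_0\subseteq H$ be a closed subspace. Then $x\in\m_A$ lies in $\{u(f):f\in H_0\}''$ if and only if $\partial_hx=0$ for all $h\perp H_0$.
\end{itemize}
\end{thm}

Part (i) is \cite[Theorem 1]{Ar}. Part (ii) is in \cite[Sections 4 and 5]{PS}; the norm estimate passes from finite to infinite dimensions by \eqref{lip}. Part (iii) is twisted duality (\cite{Fo}, \cite{BJL}) for the real subspace $\iota H_0$ in \eqref{fock}.

Now let $K=L^2((0,\infty),\kk)\subseteq L^2(\R,\kk)$ with $\kk\neq0$, and let $j$ act pointwise. We write $K(E)$ for the functions supported in $E$, $P_E$ for the projection onto them, and $P_+=P_{(0,\infty)}$. With $D=-i\,d/dx$, the right shift is $T_t=e^{-itD}|_K$. A \emph{Toeplitz covariance} is a covariance $A$ on $K$ with $T_t^*AT_t=A$ for all $t\geq 0$. It has the form $A=P_+\Phi(D)|_K$ for a measurable \emph{symbol} $\Phi:\R\to B(\kk)$ with $0\leq\Phi\leq1$ (see \cite[Chapter 13]{Arv}). Its \emph{rank} is $\dim\kk$. The symbol of $\tilde A$ is
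$$\tilde\Phi(p)=\Phi(p)\oplus j(1-\Phi(-p))j.$$
We put $\m_A(E)=\{u(f):f\in K(E)\}''$. As $\omega_A$ is faithful, this is the factor generated by the quasi-free state of the compression of $A$ to $K(E)$. An orthogonal map $O:\kk_1\to\kk_2$ acts pointwise on functions, and we call $\bog_O$ a \emph{constant} Bogoliubov transformation.

\begin{ex}
The Toeplitz CAR flow $\alpha^A$ is the \en-semigroup on $\m_A$ with $\alpha^A_t(u(f))=u(T_tf)$. The Toeplitz even CAR flow $\beta^A$ is its restriction to $\m_A^e$. For a covariance $R$ on $\kk$, the choice $A=1\otimes R$ gives the CAR flow $\alpha^R$ and the even CAR flow $\beta^R$.
\end{ex}

\begin{defn}
Let $A$ be a Toeplitz covariance with symbol $\Phi$. We call $A$ mixed if
$$\int_\R\tr\big(\Phi(p)-\Phi(p)^2\big)\,dp=\infty.$$
Put $\lambda(h)=e^h/(1+e^h)$, and let $\Sigma(A)$ be the set of $(h,p)\in\R^2$ such that $(\lambda(h),p)$ lies in the joint spectrum of $\Phi(D)$ and $D$. We call $A$ aperiodic if $\Sigma(A)$ generates a dense subgroup of $\R^2$.
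\end{defn}

Every $1\otimes R$ is mixed, and so is every $A$ with $A$ and $1-A$ invertible. In the invertible case, aperiodicity only excludes symbols satisfying $\Phi(p)^{is}(1-\Phi(p))^{-is}=e^{ixp}1$ almost everywhere, for some $s\neq0$ and $x\in\R$. For instance, it holds for all continuous non-constant scalar symbols bounded away from $0$ and $1$.

\section{Relative commutants}

In this section we compute the relative commutants for mixed Toeplitz covariances of any rank. We then show that a cocycle conjugacy acts on them as a constant Bogoliubov transformation. Intervals are open and non-empty.

\begin{lem}\label{strings}
Let $A$ be mixed and let $I\subseteq(0,\infty)$ be an interval. If $x\in\m_A$ satisfies $u(f)x=-\gamma(x)u(f)$ for all $f\in K(I)$, then $x=0$.
\end{lem}

\begin{proof}
Put $G=(A-A^2)^{1/2}$, choose an orthonormal basis $(f_l)$ of $K(I)$, and let $m_n=\sum_{l\leq n}\norm{Gf_l}^2$. Since $A^2\leq P_+\Phi(D)^2P_+$,
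$$\lim_n m_n\geq\tr\big(P_I(\Phi-\Phi^2)(D)P_I\big)=\frac{|I|}{2\pi}\int\tr(\Phi-\Phi^2)\,dp=\infty.$$
We work in the representation \eqref{fock}. Put $\iota'g=(1-A)^{1/2}g\oplus(-jA^{1/2}g)$. Then $\ip{\iota f,\iota'g}=2i\operatorname{Im}\ip{f,Gg}$. Thus $c(\iota'g)$ anticommutes with every $u(f)$, and so $c(\iota'g)x=\gamma(x)c(\iota'g)$. Set
$$\xi_l=\iota f_l,\qquad\zeta_l=\iota'(iGf_l),\qquad X_n=\frac1{2im_n}\sum_{l\leq n}c(\xi_l)c(\zeta_l).$$
The operator $X_n$ is self-adjoint, and by hypothesis it anticommutes with $x$.

We have $X_n\Omega=\Omega+(2im_n)^{-1}\sum_{l\leq n}\xi_l\wedge\zeta_l$ and $\sum_{l\leq n}\norm{\zeta_l}^2=m_n$. The Gram matrix of the $\xi_l$ is positive and its entrywise real part is the identity, so its norm is at most $2$. Hence $\norm{\sum_{l\leq n}\xi_l\wedge\zeta_l}^2\leq4m_n$, and $X_n\Omega\to\Omega$. Further
$$[X_n,c(\eta)]=\frac1{im_n}\sum_{l\leq n}\big((\zeta_l|\eta)c(\xi_l)-(\xi_l|\eta)c(\zeta_l)\big)$$
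has norm at most $2m_n^{-1/2}\norm\eta$. So $X_n\psi\to\psi$ for every vector $\psi=c(\eta_1)\cdots c(\eta_k)\Omega$. For two such vectors,
$$\ip{\psi,x\psi'}=\lim_n\ip{X_n\psi,x\psi'}=-\lim_n\ip{\psi,xX_n\psi'}=-\ip{\psi,x\psi'}.$$
These vectors are total, so $x=0$.
\end{proof}

\begin{prop}\label{relcom}
Let $A$ be mixed. For every interval $I\subseteq(0,\infty)$,
$$\m_A^e(I)'\cap\m_A=\m_A((0,\infty)\setminus I).$$
In particular $\gamma$ is outer, and $\alpha_t^A(\m_A)'\cap\m_A=\beta^A_t(\m_A^e)'\cap\m_A^e=\m_A^e(0,t)$.
\end{prop}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $x\in\m_A$ commute with $\m^e_A(I)$. Then so does $\gamma(x)$, and therefore $y=x-u(f)\gamma(x)u(f)$ is the same for all unit vectors $f\in K(I)$. For each of them $u(f)y=2\partial_fx=-\gamma(y)u(f)$. Lemma \ref{strings} gives $y=0$. So $\partial_fx=0$ for all $f\in K(I)$, and Theorem \ref{qf}(iii) applies. For the last assertions take $I=(0,\infty)$ and $I=(t,\infty)$.
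\end{proof}

For the rest of this section $A_1,A_2$ are mixed, $\m_i=\m_{A_i}$, and $\mu^i$ is either $\alpha^{A_i}$ or $\beta^{A_i}$. We assume that $\theta\circ\mu^1_t=\Ad U_t\circ\mu^2_t\circ\theta$ is a cocycle conjugacy, and put $\theta_t=\Ad U_t^*\circ\theta$. The cocycle identity gives
\begin{equation}\label{theta}
\theta_{s+t}=\Ad\mu^2_s(U_t^*)\circ\theta_s,\qquad\theta_{s+t}\circ\mu_s^1=\mu_s^2\circ\theta_t.
\end{equation}
By Proposition \ref{relcom}, $\theta_t$ maps $\m_1^e(0,t)$ onto $\m_2^e(0,t)$. By \eqref{theta}, these restrictions fit together into an isomorphism
$$\rho:\bigcup_t\m^e_1(0,t)\to\bigcup_t\m_2^e(0,t)$$
which intertwines the shifts. Hence
\begin{equation}\label{local}
\rho(\m_1^e(E))=\m_2^e(E)
\end{equation}
for all bounded intervals $E$. The same holds for finite unions $E\subseteq(0,t)$ of intervals. Indeed, by Proposition \ref{relcom} and Theorem \ref{qf}(iii), $\m_i^e(E)$ consists of the elements of $\m_i^e(0,t)$ commuting with $\m_i^e(I)$ for all intervals $I\subseteq(0,t)\setminus E$.

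\begin{lem}\label{bilinear}
Let $I=(0,t)$ and $J=(t,t+1)$. For unit vectors $f\in K_1(I)$ and $g\in K_1(J)$, there are unit vectors $f'\in K_2(I)$ and $g'\in K_2(J)$ with $\rho(u(f)u(g))=u(f')u(g')$.
\end{lem}

\begin{proof}
The element $y=\rho(u(f)u(g))$ is an even skew-adjoint unitary, and it is not a scalar. Partition $I$ into finitely many intervals $I_l$. Then $y=\sum_ly_l$, where $y_l=\rho(u(P_{I_l}f)u(g))$ has norm $\norm{P_{I_l}f}$ and lies in $\m_2(I_l\cup J)$ by \eqref{local}. For $h,h'\in K_2(I)$, only $P_{I_l}h$ and $P_{I_l}h'$ contribute to $\partial_h\partial_{h'}y_l$. Therefore
$$\norm{\partial_h\partial_{h'}y}\leq\sum_l\norm{P_{I_l}h}\norm{P_{I_l}h'}\norm{P_{I_l}f}\leq\norm h\norm{h'}\max_l\norm{P_{I_l}f}.$$
Refining the partition, we get $\partial_h\partial_{h'}y=0$. The same is true for $h,h'\in K_2(J)$, and $\partial_hy=0$ when $h$ vanishes on $I\cup J$. Since the maps $\partial_h$ anticommute, every product of three of them annihilates $y$.

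By Theorem \ref{qf}(iii) with $H_0=0$, each $\partial_h\partial_{h'}y$ is a scalar. It is real, because $\partial_{h'}y$ is odd and self-adjoint. So $\partial_h\partial_{h'}y=(h|Lh')$ for a bounded real-linear skew-symmetric operator $L$. This operator maps $K_2(I)$ and $K_2(J)$ into each other, and vanishes on the complement of their sum. The odd element $\partial_{h'}y-u(Lh')$ is annihilated by every $\partial_h$, hence is zero. Thus
$$u(Lh)=\tfrac12[u(h),y]\qquad(h\in K_2).$$
As $y$ is not a scalar, $L\neq0$, and by skew-symmetry the range of $L$ contains a unit vector $f'\in K_2(I)$. Since $y^2=-1$, every commutator $[u(h),y]$ anticommutes with $y$. So $u(f')$ anticommutes with $y$, and $u(Lf')=u(f')y$. Take $g'=Lf'$.
\end{proof}

\begin{prop}\label{bogol}
There is an orthogonal map $O:\kk_1\to\kk_2$ such that $\rho=\bog_O$ on $\A(K_1(0,t))^e$ for every $t>0$.
\end{prop}

\begin{proof}
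Call a real-linear isometry \emph{local} if it does not enlarge supports in intervals. Fix $t$ and $g$ as in Lemma \ref{bilinear}. If $f$ is supported in a subinterval of $(0,t)$, then so is $f'$, by \eqref{local}. Split $(0,t)$ into two intervals $I_1,I_2$, and let $f_i\in K_1(I_i)$ be unit vectors, with corresponding vectors $f_i',g_i'$. By the lemma applied to $(f_1+f_2)/\sqrt2$, the real tensor $f_1'\otimes g_1'+f_2'\otimes g_2'$ is elementary. As $f_1'$ and $f_2'$ are independent, $g_1'=\pm g_2'$. Hence a single $g'$ serves for all $f$, and $\rho(u(f)u(g))=u(Vf)u(g')$ for a local isometry $V:K_1(0,t)\to K_2(0,t)$. Multiplying one such identity by the adjoint of another gives
\begin{equation}\label{VV}
\rho(u(f_1)u(f_2))=u(Vf_1)u(Vf_2)\qquad(f_1,f_2\in K_1(0,t)).
\end{equation}

If $V'$ is another local isometry satisfying \eqref{VV}, then $u(V'f)u(Vf)$ does not depend on the unit vector $f$. It therefore lies in $\m_2(I_1)\cap\m_2(I_2)=\C$, and $V'=\pm V$. Adjusting signs as $t$ increases, we obtain one local isometry $V:K_1\to K_2$. It is onto, by the same construction for $\rho^{-1}$ and the uniqueness just proved. Uniqueness also gives $VT_s=\varepsilon(s)T_sV$ with $\varepsilon(s)=\pm1$, and $\varepsilon(s)=\varepsilon(s/2)^2=1$. So the unitary $\tilde V$ intertwines the shifts and their adjoints. The shift semigroup of multiplicity one is irreducible, whence $V=1\otimes O$.
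\end{proof}

\begin{thm}\label{rigid}
Let $A_1,A_2$ be mixed Toeplitz covariances. Suppose that one of $\alpha^{A_1},\beta^{A_1}$ is cocycle conjugate to one of $\alpha^{A_2},\beta^{A_2}$. Then the ranks agree, and there is an orthogonal map $O:\kk_1\to\kk_2$ such that, for every $t>0$, $\bog_O$ extends from $\A(K_1(0,t))$ to an isomorphism $\m_{A_1}(0,t)\to\m_{A_2}(0,t)$.

If $\beta^{A_1}\sim\beta^{A_2}$, then $O$ can be chosen so that each of these isomorphisms extends further to an isomorphism $\m_{A_1}\to\m_{A_2}$.
\end{thm}

\begin{proof}
Take $O$ from Proposition \ref{bogol}, a number $0<s<t$, and a unit vector $f\in K_1(0,s)$. The formula
\begin{equation}\label{extend}
x+yu(f)\mapsto\theta_t(x)+\theta_t(y)u(Of),
\end{equation}
with $x,y\in\m_1^e(0,t)$, defines a $\sigma$-weakly continuous bijection $\m_1(0,t)\to\m_2(0,t)$. It agrees with $\bog_O$ on $\A(K_1(0,t))$, so it is an isomorphism.

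For even flows, $\theta_t$ maps $\m_1^e$ onto $\m_2^e$. The identity $\theta_t\circ\Ad u(f)=\Ad u(Of)\circ\theta_t$ holds on $\m_1^e(0,t)$ by the first part. It holds on $\m_1^e(s,\infty)$ because, by \eqref{theta}, this algebra is mapped onto $\m_2^e(s,\infty)$. The two algebras generate $\m_1^e$. Hence \eqref{extend}, with $x,y\in\m_1^e$, is an isomorphism $\m_1\to\m_2$.
\end{proof}

\section{Absorption of product flows}\label{abs}

In this section we show that a Toeplitz CAR flow absorbs certain one-parameter automorphism groups. We write $\alpha\approx\beta$ when there is a cocycle conjugacy with a graded isomorphism and an even cocycle. This relation is preserved by graded tensor products and by restriction to even parts.

Let $z=((h_n,p_n))_{n}$ be a sequence in $\R^2$. We denote by $\n_z$ the factor of the diagonal covariance $(\lambda(h_n))_n$ on $\ell^2$, with generators $a_n$, and by $\nu^z$ the \emph{product flow} on it:
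$$\sigma_s(a_n)=e^{ish_n}a_n,\qquad\nu^z_t(a_n)=e^{itp_n}a_n.$$
Any element satisfying these two relations is said to have \emph{weight} $(h_n,p_n)$. An \emph{odd sum} of a set in $\R^2$ is a sum $\pm z_1\pm\cdots\pm z_m$ of its elements, with $m$ odd and repetitions allowed.

\begin{lem}\label{product}
Suppose that each term of $z$ is repeated infinitely often, and that each term of $w$ is a limit of odd sums of terms of $z$. Then $\nu^z\approx\nu^z\gt\nu^w$.
\end{lem}

\begin{proof}
A summable change of $w$ preserves the quasi-equivalence class of the state, and perturbs $\nu^w$ by a group of even unitaries. So we may assume that the terms of $w$ are odd sums. Let $w_0$ be one of them. Choose odd monomials $x_1,x_2,\ldots$ of weight $w_0$, each a product of factors $a_n$ or $a_n^*$ with distinct indices. We take them to be copies of one another, using disjoint sets of indices. The even projections $e_k=x_k^*x_k+x_kx_k^*$ have weight $0$. They are independent and have the same positive expectation, so $\prod_k(1-e_k)=0$. Therefore
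$$y=\sum_k(1-e_1)\cdots(1-e_{k-1})x_k$$
is odd, has weight $w_0$, and satisfies $y^2=0$ and $y^*y+yy^*=1$.

Thus $y$ generates a unital copy $\mathrm F$ of $M_2(\C)$. Put $Z=yy^*-y^*y$, and let $\mathrm F^c$ consist of the elements $x_++Zx_-$, where $x_\pm$ are the even and odd parts of an element of $\mathrm F'\cap\n_z$. Then $\n_z=\mathrm F\gt\mathrm F^c$, and the flow preserves both factors. As $\mathrm F$ is invariant under the modular group, the state is a product state, and its restriction to $\mathrm F$ is determined by $w_0$. So, with its grading, state and flow, $\n_z$ has a single generator of weight $w_0$ as a tensor factor.

With the same structure, $\n_z$ is isomorphic to its own infinite graded tensor power. Hence it has the infinite graded tensor power of $\n_w$ as a tensor factor, and this power absorbs $\n_w$.
\end{proof}

Let $\Lambda(A)$ be the closure of the set of odd sums of $\Sigma(A)$.

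\begin{prop}\label{absorb}
Let $A$ be mixed and let $w$ be a sequence in $\Lambda(A)$. Then $\alpha^A\approx\alpha^A\gt\nu^w$.
\end{prop}

\begin{proof}
Let $z=((h_n,p_n))_n$ list a countable dense subset of $\Sigma(A)$, each point infinitely often, and put $\lambda_n=\lambda(h_n)$. The smooth compactly supported functions form a core for $D$, and $D$ and $\Phi(D)$ commute with translations. So there are smooth unit vectors $f_n$, with disjoint compact supports in $(0,\infty)$, such that
$$\norm{(A-\lambda_n)f_n}+\norm{(D-p_n)f_n}\leq2^{-n}.$$
Let $Q$ project onto the orthogonal complement of the $f_n$ in $K$. The covariance $QAQ+\sum_n\lambda_n|f_n\rangle\langle f_n|$ is a trace class perturbation of $A$. By Theorem \ref{qf}(ii), $\m_A=\m_{QAQ}\gt\n_z$, with $a_n=a(f_n)$.

Put $r_n=(D-p_n)f_n$ and
$$b=\sum_n\big(|r_n\rangle\langle f_n|+|f_n\rangle\langle r_n|-\ip{f_n,r_n}|f_n\rangle\langle f_n|\big).$$
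This operator is self-adjoint and of trace class, and $(D-b)f_n=p_nf_n$. Its second quantization is an even self-adjoint element $B\in\A(K)$ with $[B,a(f)^*]=a(bf)^*$. The solution of $\frac d{dt}U_t=iU_t\alpha_t^A(B)$, $U_0=1$, is an even cocycle. It satisfies $U_t\alpha^A_t(a(f))U_t^*=a(T_t'f)$, where $T'$ is the semigroup of isometries obtained by adding $ib$ to the generator of $T$. Since $T_t'f_n=e^{-itp_n}f_n$, $T'_t$ commutes with $Q$. So the perturbed semigroup has the form $\mu\gt\nu^z$. By Lemma \ref{product},
$$\alpha^A\approx\mu\gt\nu^z\approx\mu\gt\nu^z\gt\nu^w\approx\alpha^A\gt\nu^w.$$
\end{proof}

The set $\Lambda(A)\times\{1\}$ is the odd part of the closed subgroup of $\R^2\times\Z/2\Z$ generated by $\Sigma(A)\times\{1\}$. By Pontryagin duality, $0\in\Lambda(A)$ if and only if no character of $\R^2$ is identically $-1$ on $\Sigma(A)$. If $A$ is aperiodic, a character which is identically $1$ or $-1$ on $\Sigma(A)$ has trivial square and is trivial. In that case $\Lambda(A)=\R^2$.

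\begin{cor}\label{evenodd}
If $A$ is mixed and $0\in\Lambda(A)$, then $\alpha^A\sim\beta^A$.
\end{cor}

\begin{proof}
For the zero sequence, $\n_0$ is the tracial factor $\m_{1/2}$ over $\ell^2$ with the trivial flow, and $\alpha^A\approx\alpha^A\gt\id_{\n_0}$. Fix a unit vector $e\in\ell^2$, and let $\n_1$ be generated by the $u(g)$ with $(g|e)=0$. A real-linear isometry of $\ell^2$ onto this hyperplane preserves the trace, and gives a graded isomorphism $\n_0\to\n_1$. The usual map $x_++x_-\mapsto x_++ix_-u(e)$ of Clifford algebra theory is an isomorphism of $\m_A\gt\n_1$ onto $(\m_A\gt\n_0)^e$, and it intertwines the semigroups. The first semigroup is cocycle conjugate to $\alpha^A$, and the second to $\beta^A$.
\end{proof}

\section{CAR flows and even CAR flows}

We can now settle the problem raised in \cite{MS3}.

\begin{thm}\label{main}
Let $R_1,R_2$ be covariances on $\kk_1,\kk_2$, of any dimensions. The following are equivalent.
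\begin{itemize}
\item[(i)] $\alpha^{R_1}$ and $\alpha^{R_2}$ are cocycle conjugate.
\item[(ii)] $\beta^{R_1}$ and $\beta^{R_2}$ are cocycle conjugate.
\item[(iii)] $\alpha^{R_1}$ and $\alpha^{R_2}$ are conjugate by a constant Bogoliubov transformation.
\item[(iv)] $R_1-R_1^2$ and $R_2-R_2^2$ are unitarily equivalent.
\end{itemize}
Further, $\alpha^{R_1}$ is cocycle conjugate to $\beta^{R_2}$ if and only if (iv) holds and there is no $s\in\R$ with $R_1^{is}(1-R_1)^{-is}=-1$.
\end{thm}

\begin{proof}
Assume (i), or (ii), or that $\alpha^{R_1}\sim\beta^{R_2}$. By Theorems \ref{rigid} and \ref{qf}(i), there is an orthogonal map $O$ such that
$$1_{L^2(0,1)}\otimes\big(\tilde O\tilde R_1^{1/2}-\tilde R_2^{1/2}\tilde O\big)$$
is Hilbert--Schmidt, and hence zero. Put $X_i=R_i-R_i^2$. The operator $\tilde R_i-\tilde R_i^2=X_i\oplus jX_ij$ is unitarily equivalent to $X_i\oplus X_i$. So $X_1\oplus X_1$ and $X_2\oplus X_2$ are unitarily equivalent, and multiplicity theory gives (iv).

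Assume (iv). For a covariance $R$ on $\kk$ put $R^+=\frac12+|R-\frac12|$. This is a function of $R-R^2$, so $R_1^+$ and $R_2^+$ are unitarily equivalent. Let $O$ be the identity on the spectral subspace where $R\geq\frac12$, and a conjugation commuting with $R$ on its complement. From
$$\omega_A(u(f)u(g))=\ip{f,Ag}+\ip{g,(1-A)f}$$
we see that $\omega_{1\otimes R^+}\circ\bog_O=\omega_{1\otimes R}$. Thus $\bog_O$ conjugates $\alpha^R$ to $\alpha^{R^+}$, and (iii) follows. Clearly (iii) implies (i) and (ii).

For the last statement we may now assume $R_1=R_2=R$. Put $A=1\otimes R$. Then $\Sigma(A)$ is the product of the spectrum of $\log(R(1-R)^{-1})$ with $\R$. If there is no $s$ with $R^{is}(1-R)^{-is}=-1$, then $0\in\Lambda(A)$ and Corollary \ref{evenodd} applies. If there is one, then $\sigma_s=\gamma$. This modular automorphism is outer on $\m_A$ by Proposition \ref{relcom}, and it is trivial on $\m_A^e$. So Connes' invariant $T$ distinguishes the two factors.
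\end{proof}

\begin{cor}
For each $\lambda\in(0,1]$, the injective factor of type III$_\lambda$ carries a continuum of mutually non-cocycle-conjugate CAR flows with the same rank and isomorphic super-product systems. For $\lambda=1$ the rank can be taken to be $2$.
\end{cor}

\begin{proof}
For $\lambda<1$, let $R(1-R)^{-1}$ be diagonal with simple eigenvalues $\lambda^n$, $n\in S$, where $S\subseteq\N$ is infinite and contains $1$. For $\lambda=1$, let it have the eigenvalues $e$ and $e^\tau$, with $\tau>1$ irrational. The types of the factors are given by \cite{AW}, and the super-product systems by \cite{MS3}. Theorem \ref{main} separates different $S$ and different $\tau$.
\end{proof}

\section{Approximately inner automorphisms}\label{inner}

For non-constant symbols we have to construct cocycle conjugacies which are not given by Bogoliubov transformations. This section provides the approximation result needed for that. Isomorphisms carry the $u$-topology, in which $\theta_n\to\theta$ means $\norm{\varphi\circ\theta_n-\varphi\circ\theta}\to0$ for all normal $\varphi$. From now on we often omit the symbol $\circ$.

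Let $\n=\n_z$, where $z$ lists each point of $\mathbb Q\times\{0\}$ infinitely often, and let $C$ be its covariance. This is the injective factor of type III$_1$. By \cite[Theorem 1]{KST}, all its automorphisms are limits of inner ones.

\begin{lem}\label{univ}
For every covariance $B$ there is a graded isomorphism $\m_B\gt\n\cong\n$.
\end{lem}

\begin{proof}
Apply the Weyl--von Neumann theorem to $\arcsin B^{1/2}$. Since the eigenvalues of $C$ are dense in $[0,1]$, we get a diagonal covariance $B'$ with $d(B,B')<\infty$ and with all its eigenvalues among those of $C$. Then $B'\oplus C$ is unitarily equivalent to $C$.
\end{proof}

\begin{lem}\label{evenunit}
Every graded automorphism $\theta$ of $\n$ is a limit of automorphisms $\Ad w$ with $w$ even.
\end{lem}

\begin{proof}
Let $\mathrm F_m$ be generated by $a_1,\ldots,a_m$. It suffices to approximate $\theta$ on a finite $\gamma$-invariant set $\F$ of states $\omega_C(x^*\,\cdot\,x)$ with $x\in\mathrm F_m$. Given $\varepsilon>0$, after increasing $m$ we find a unitary $v\in\mathrm F_m$ with $\norm{\varphi\Ad v-\varphi\theta}<\varepsilon$ for $\varphi\in\F$. As $\theta$ is graded, $\gamma(v)$ has the same property.

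Let $Z\in\mathrm F_m$ be the even self-adjoint unitary $\prod_{n\leq m}(1-2a_n^*a_n)$, and choose $l>m$ with $h_l=0$. The projection $e=\frac12(1+Z(a_l+a_l^*))$ commutes with $\mathrm F_m$, lies in the centralizer of $\omega_C$, and satisfies $\gamma(e)=1-e$. So $w=ve+\gamma(v)(1-e)$ is an even unitary, and for $\varphi\in\F$
$$\varphi\Ad w=(\varphi\Ad v)(e\,\cdot\,)+(\varphi\Ad\gamma(v))((1-e)\,\cdot\,).$$
This functional is within $2\varepsilon$ of $\varphi\theta$.
\end{proof}

\begin{lem}\label{quasi}
Let $A$ be a Toeplitz covariance of finite rank and let $P=P_{(0,T)}$. There are positive contractions $e_n$ on $K$ with finite-dimensional ranges, commuting with $P$ and tending strongly to $1$, such that
$$\norm{[e_n,A^{1/2}]}_2+\norm{[e_n,(1-A)^{1/2}]}_2\to0.$$
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(\R)$ with $0\leq\chi\leq1$, so that $\chi(D)$ is convolution with a function $\check\chi$. Put
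$$\delta^2=\norm{[P_+,\chi(D)]}_2^2=\dim\kk\int|x|\,|\check\chi(x)|^2dx.$$
The kernels $l\check\chi(lx)$ of the dilates $\chi(\cdot/l)$ have constant norm in $L^2(|x|dx)$, and they tend weakly to $0$ as $l\to\infty$. Taking convex combinations, we can choose $\chi$ equal to $1$ on any given compact set, with $\delta$ as small as we please.

Let $X=P_+\chi(D)|_K$, and let $G$ be $A^{1/2}$ or $(1-A)^{1/2}$. Since $A^{1/2}=|\Phi^{1/2}(D)P_+|$ on $K$, and similarly for $1-A$, \eqref{lip} gives $\norm{[X,G]}_2\leq2\delta$. Also $\norm{[X,P]}_2\leq2\delta$, and $PX$ is Hilbert--Schmidt. The Weyl--von Neumann theorem for $\arcsin A^{1/2}$ gives finite rank projections $q_k\uparrow1$ with $\norm{[q_k,G]}_2\to0$ for both choices of $G$. The operators $e'_k=Xq_kX$ tend strongly to $X^2$, and
$$\limsup_k\norm{[e'_k,G]}_2\leq4\delta,\qquad\lim_k\norm{Pe_k'(1-P)}_2=\norm{PX^2(1-P)}_2\leq4\delta.$$
A diagonal sequence of the operators $Pe_k'P+(1-P)e'_k(1-P)$, with $\chi\to1$ and $\delta\to0$, has the required properties.
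\end{proof}

\begin{prop}\label{rai}
Let $A$ be a Toeplitz covariance of finite rank. Let $\theta$ be a graded automorphism of $\mathrm P=\m_A\gt\n$ which fixes $\m_A(0,T)$ pointwise. Then $\theta$ is a limit of automorphisms $\Ad w$, where $w$ is even and commutes with $\m_A(0,T)$.
\end{prop}

\begin{proof}
Put $B=A\oplus C$, so that $\mathrm P\gt\mathrm P=\m_{B\oplus B}$. Let $\mathcal G$ be the closure of the group of all $\Ad w$, with $w\in\mathrm P\gt\mathrm P$ even and commuting with $\m_A(0,T)\gt1$. We first show that $\Theta=\theta\gt\id$ belongs to $\mathcal G$.

By adding coordinate projections of $\ell^2$, we obtain operators $e_n$ as in Lemma \ref{quasi} for $B$ and for the projection $P$ onto $K(0,T)\subseteq K\oplus\ell^2$. Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $W_n=\exp(\frac\pi2e_n\otimes J)$ and $\phi=\bog_{1\otimes J}$. Then $W_n\to1\otimes J$ strongly, and $d(W_n^*(B\oplus B)W_n,B\oplus B)\to0$. So $\bog_{W_n}^{\pm1}\to\phi^{\pm1}$ pointwise in norm on the CAR algebra, and $\norm{\omega_{B\oplus B}\bog_{W_n}-\omega_{B\oplus B}}\to0$ by Theorem \ref{qf}(ii). Testing on the states $\omega_{B\oplus B}(x^*\,\cdot\,x)$ shows that $\bog_{W_n}\to\phi$ in the $u$-topology.

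As $e_n$ has finite rank and commutes with $P$, second quantization gives $\bog_{W_n}=\Ad(w_nw_n')$. Here $w_n$ and $w_n'$ are even unitaries in the CAR algebras over the ranges of $(1-P)\otimes1$ and $P\otimes1$ respectively. We have $\Theta(w'_n)=w'_n$, and therefore
$$\Ad\big(\Theta(w_n)w_n^*\big)=\Theta\,\bog_{W_n}\Theta^{-1}\bog_{W_n}^{-1}\to\Theta\phi\Theta^{-1}\phi^{-1}=\theta\gt\theta^{-1}.$$
Both $w_n$ and $\Theta(w_n)$ commute with $\m_A(0,T)\gt1$, so $\theta\gt\theta^{-1}\in\mathcal G$. By Lemmas \ref{univ} and \ref{evenunit}, $\id\gt\theta\in\mathcal G$. Hence $\Theta\in\mathcal G$.

Now identify the second copy of $\mathrm P$ with $\n$, and let $E=\id\gt\omega_C:\mathrm P\gt\n\to\mathrm P$. Relabelling generators gives graded state-preserving isomorphisms $\kappa_n:\mathrm P\gt\n\to\mathrm P$ which are the identity on $\m_A$ and on the generators $a_1,\ldots,a_n$ of $\mathrm P$. Then $\norm{\varphi\kappa_n-\varphi E}\to0$ for all $\varphi\in\mathrm P_*$. Since $E\Theta=\theta E$, it follows that $\kappa_n\Theta\kappa_n^{-1}\to\theta$. Each $\kappa_n\Theta\kappa_n^{-1}$ is a limit of automorphisms of the required form, and so is $\theta$.
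\end{proof}

\section{Toeplitz CAR flows}\label{general}

In this final section we classify the Toeplitz CAR flows of mixed aperiodic covariances of finite rank.

\subsection{The intertwining argument}
Let $A_1,A_2$ be Toeplitz covariances of finite rank, and let $O:\kk_1\to\kk_2$ be orthogonal. Until the end of Proposition \ref{inter} we assume the following.
\begin{itemize}
\item[($*$)] For every $T>0$ there is a graded isomorphism $\m_{A_1}\gt\n\to\m_{A_2}\gt\n$ which agrees with $\bog_O$ on $\A(K_1(0,T))$.
\end{itemize}

For $L\in\N$ put $p=2\pi/L$. The \emph{clock} of period $L$ is the tracial product flow with a generator $a_0$ of weight $(0,0)$ and generators $a_k$ of weight $(0,2^{k-1}p)$, $k\geq1$. The odometer
$$\zeta=\sum_{k\geq1}a_1^*\cdots a_{k-1}^*a_k\,(a_0+a_0^*)^k$$
is a sum of even partial isometries of weight $(0,p)$. Their initial projections form a partition of unity, and so do their final projections. Thus $\zeta$ is an even unitary, and its distribution is rotation invariant. It generates a copy of $L^\infty(\R/L\Z)$, on which the flow acts by $F\mapsto F(\cdot+t)$.

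Take clocks $\mathcal Z_1,\mathcal Z_2,\ldots$, in which every period occurs infinitely often, and put
$$\M_i=\m_{A_i}\gt\n\gt\mathcal Z_1\gt\mathcal Z_2\gt\cdots.$$
Let $\nu$ be the product flow on $\n\gt\mathcal Z_1\gt\cdots$. For both values of $i$ we write $\alpha=\alpha^{A_i}\gt\nu$, and we write $\omega$ for the product state, which is invariant. Let $\M_i^m$ be the product up to $\mathcal Z_m$. An element has \emph{level} $m$ if it lies in $\M_i^m$. A functional has level $m$ if it factors through the canonical expectation onto $\M_i^m$. An isomorphism has level $m$ if it is $\theta\gt\id$, with $\theta$ a graded isomorphism between algebras of level $m$. States of finite level are dense among the normal states.

Let $\mathcal Z_m$ have period $L$. A measurable function $v$ from $\R/L\Z$ to the even unitaries of level $m-1$ defines an even unitary of level $m$, and $\alpha_t(v)(r)=\alpha_t(v(r+t))$. For two such functions, and $\varphi,\theta,\theta'$ of level $m-1$,
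\begin{equation}\label{average}
\norm{\varphi\Ad v\,\theta-\varphi\Ad v'\,\theta'}=\frac1L\int_0^L\norm{\varphi\Ad v(r)\,\theta-\varphi\Ad v'(r)\,\theta'}\,dr.
\end{equation}
Indeed, both functionals factor through the expectation onto $\M_i^{m-1}\otimes L^\infty(\R/L\Z)$.

Let $\I_T$ be the set of graded isomorphisms of finite level $\M_i\to\M_{i'}$, $i,i'\in\{1,2\}$, which agree on $\A(K_i(0,T))$ with $\id$, $\bog_O$ or $\bog_O^{-1}$, as appropriate. By Theorem \ref{qf}(iii), $\alpha_t(\M_i)$ is the common kernel of the $\partial_h$ with $h\in K_i(0,t)$. So, for $\theta\in\I_T$ and $t\leq T$, we can define
$$\theta^{(t)}=\alpha_t^{-1}\theta\alpha_t\in\I_{T-t}.$$
If $\varphi=\omega(x^*\,\cdot\,x)$ and $\varphi_t=\omega(\alpha_t(x)^*\,\cdot\,\alpha_t(x))$, then $\varphi\theta^{(t)}=\varphi_t\theta\alpha_t$. Since $\alpha$ acts as a strongly continuous semigroup on the predual, $(t,\theta)\mapsto\theta^{(t)}$ is jointly continuous on $[0,T]\times\I_T$.

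Let $\theta,\theta'\in\I_T$ have the same domain and the same range $\M_i$, let $\F$ be a finite set of normal states of $\M_i$, and let $\delta>0$. By Lemma \ref{univ}, Proposition \ref{rai} applies to $\theta'\theta^{-1}$ on some $\M_i^m$. Together with joint continuity, it gives an even unitary $w\in\alpha_T(\M_i)$ of finite level such that
\begin{equation}\label{approx}
\norm{\varphi(\Ad w\,\theta)^{(t)}-\varphi\theta'^{(t)}}\leq\delta\qquad(\varphi\in\F,\ 0\leq t\leq T).
\end{equation}

Below, $\F$ is always a finite set of states of finite level. We call $\theta\in\I_T$ \emph{$(T,\F,\varepsilon)$-equivariant} if $\norm{\varphi\theta^{(t)}-\varphi\theta}\leq\varepsilon$ for all $\varphi\in\F$ and $0\leq t\leq T$.

\begin{lem}\label{exist}
For all $T$, $\F$ and $\varepsilon>0$ there is a $(T,\F,\varepsilon)$-equivariant isomorphism $\M_1\to\M_2$. The same holds in the opposite direction.
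\end{lem}

\begin{proof}
Choose an integer $L\geq\max(T,4T/\varepsilon)$, and use ($*$) to choose $\theta\in\I_{T+L}$ in the required direction. For each $\varphi$, the map $r\mapsto\varphi\theta^{(r)}$ is uniformly continuous on $[0,T+L]$. Apply \eqref{approx} with $\theta'=\theta^{(r)}$ for finitely many $r$. We obtain a step function $v$ on $[0,L)$, whose values are even unitaries in the range of $\alpha_T$, with
$$\norm{\varphi(\Ad v(r)\,\theta)^{(t)}-\varphi\theta^{(r+t)}}\leq\varepsilon/4\qquad(\varphi\in\F,\ 0\leq r<L,\ 0\leq t\leq T).$$
Regard $v$ as a unitary by means of a clock of period $L$ beyond all the levels used so far, and put $\Theta=\Ad v\,\theta\in\I_T$. Then $\Theta^{(t)}=\Ad\alpha_t^{-1}(v)\,\theta^{(t)}$, where $\alpha_t^{-1}(v)(r)=\alpha_t^{-1}(v(r-t))$. For $t\leq r<L$, both $\varphi(\Ad v(r-t)\,\theta)^{(t)}$ and $\varphi\Ad v(r)\,\theta$ are within $\varepsilon/4$ of $\varphi\theta^{(r)}$. By \eqref{average}, $\norm{\varphi\Theta^{(t)}-\varphi\Theta}\leq\varepsilon/2+2t/L\leq\varepsilon$.
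\end{proof}

\begin{lem}\label{unique}
Let $L,m\in\N$, and let $\kappa$ be an $(L,\F,\varepsilon)$-equivariant automorphism of $\M_i$. There is an even unitary $v$ of finite level with the following properties.
\begin{itemize}
\item[(i)] $\norm{\varphi\Ad v-\varphi\kappa}\leq2\varepsilon$ for all $\varphi\in\F$.
\item[(ii)] For $0\leq t\leq L$ there is a projection $q_t$, commuting with $\M_i^m$, such that $\omega(q_t)=t/L$ and $v\alpha_t(v^*)-1\in q_t\M_iq_t$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{approx} there is an even unitary $w\in\alpha_L(\M_i)$ of finite level such that $\norm{\varphi\Ad\alpha_r^{-1}(w)-\varphi\kappa^{(r)}}\leq\varepsilon$ for $\varphi\in\F$ and $0\leq r\leq L$. Using a clock of period $L$ beyond $m$ and all the other levels involved, define $v(r)=\alpha_r^{-1}(w)$ for $0\leq r<L$. Then (i) follows from \eqref{average}. For $0\leq r<L-t$ we have $\alpha_t(v)(r)=v(r)$. So (ii) holds with $q_t$ the indicator function of $[L-t,L)$.
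\end{proof}

\begin{prop}\label{inter}
If ($*$) holds, then $\alpha^{A_1}\gt\nu\approx\alpha^{A_2}\gt\nu$.
\end{prop}

\begin{proof}
We read the index of $\M_n$ modulo $2$. On each of the two algebras fix a dense sequence of states of finite level, and let $\mathcal D_n$ consist of the first $n$ terms of the sequence on $\M_n$. Starting from $V_1=V_2=1$ and $\F_1=\mathcal D_1$, we construct
$$\F_n=(\mathcal D_n\Ad V_n)\cup(\F_{n-1}\theta_{n-1}),\qquad\theta_n:\M_{n+1}\to\M_n,\qquad V_{n+2}=V_nv_n.$$
Here $\theta_n$ is $(4^n,\F_n,2^{-n})$-equivariant and comes from Lemma \ref{exist}. Once $\theta_{n+1}$ has been chosen, $\theta_n\theta_{n+1}$ is $(4^n,\F_n,2^{1-n})$-equivariant, because $\F_n\theta_n\subseteq\F_{n+1}$. We then obtain $v_n\in\M_n$ from Lemma \ref{unique}, applied to this automorphism with $m$ the level of $V_n$.

Put $\Theta_n=\Ad V_n\,\theta_n\Ad V_{n+1}^*$ and $\mathcal E_n=\F_n\Ad V_n^*$. Then $\mathcal D_n\subseteq\mathcal E_n$, $\mathcal E_n\Theta_n\subseteq\mathcal E_{n+1}$, and
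$$\norm{\varphi\Theta_n\Theta_{n+1}-\varphi}\leq2^{2-n}\qquad(\varphi\in\mathcal E_n).$$
Comparison with $\varphi\Theta_n\Theta_{n+1}\Theta_{n+2}$ gives $\norm{\varphi\Theta_{n+2}-\varphi\Theta_n}\leq2^{3-n}$ for $\varphi\in\mathcal E_n$. So, on the preduals, the even and odd subsequences of $(\Theta_n)$ converge pointwise in norm to mutually inverse maps. Their adjoints are graded, unital and completely positive. Hence $\Theta=\lim\Theta_{2n}$ is a graded isomorphism $\M_1\to\M_2$.

The unitaries $U_{n,t}=V_n\alpha_t(V_n^*)$ form even cocycles, and
$$X=U_{n+2,t}-U_{n,t}=V_n\big(v_n\alpha_t(v_n^*)-1\big)\alpha_t(V_n^*).$$
By Lemma \ref{unique}(ii), $\omega(X^*X)$ and $\omega(XX^*)$ are at most $4^{1-n}t$ for $t\leq4^n$. So along each parity these cocycles converge $*$-strongly, locally uniformly in $t$, to even cocycles $U^1$ in $\M_1$ and $U^2$ in $\M_2$. Finally, for $t\leq4^n$,
$$\Theta_n\Ad U_{n+1,t}\,\alpha_t=\Ad U_{n,t}\,\alpha_t\,\big(\Ad V_n\,\theta_n^{(t)}\Ad V_{n+1}^*\big).$$
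The map in brackets differs from $\Theta_n$ by at most $2^{-n}$ on $\mathcal E_n$. Along even $n$, all the maps here are therefore contractions converging pointwise in norm on the preduals. In the limit we get $\Theta\Ad U^1_t\,\alpha_t=\Ad U_t^2\,\alpha_t\,\Theta$.
\end{proof}

\begin{thm}\label{toep}
Let $A_1,A_2$ be mixed aperiodic Toeplitz covariances of finite rank. The following are equivalent.
\begin{itemize}
\item[(i)] $\alpha^{A_1}$ and $\alpha^{A_2}$ are cocycle conjugate.
\item[(ii)] $\beta^{A_1}$ and $\beta^{A_2}$ are cocycle conjugate.
\item[(iii)] There is an orthogonal map $O:\kk_1\to\kk_2$ such that, for every $T>0$, the restriction of $\bog_O$ to $\A(K_1(0,T))$ extends to an isomorphism $\m_{A_1}\to\m_{A_2}$.
\end{itemize}
\end{thm}

\begin{proof}
We have $\Lambda(A_i)=\R^2$, so (i) and (ii) are equivalent by Corollary \ref{evenodd}. Theorem \ref{rigid} shows that (ii) implies (iii).

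Assume (iii). By Proposition \ref{relcom}, the even and odd parts of $\m_{A_i}(T,\infty)$ consist of the elements which commute, respectively anticommute, with all $u(f)$, $f\in K_i(0,T)$. So an isomorphism as in (iii) preserves these parts, and hence is graded. Thus ($*$) holds. Propositions \ref{absorb} and \ref{inter} give $\alpha^{A_1}\approx\alpha^{A_1}\gt\nu\approx\alpha^{A_2}\gt\nu\approx\alpha^{A_2}$.
\end{proof}

\subsection{Symbols modulo $L^2$}
For a large class of symbols, condition (iii) can be read off directly.

\begin{defn}
A symbol $\Phi$ of finite rank is slowly varying if $\tilde\Phi^{1/2}(\cdot+r)-\tilde\Phi^{1/2}$ is square integrable for every $r\in\R$.
\end{defn}

Symbols of bounded variation are slowly varying, by the inequality $\norm{X^{1/2}-Y^{1/2}}_2^2\leq\tr|X-Y|$ of \cite{PS}. The property is preserved by $L^2$-perturbations of $\tilde\Phi^{1/2}$, so it implies no continuity.

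\begin{thm}\label{slow}
Let $A_1,A_2$ be as in Theorem \ref{toep}, with slowly varying symbols $\Phi_1,\Phi_2$. Then $\alpha^{A_1}\sim\alpha^{A_2}$ if and only if there is an orthogonal map $O:\kk_1\to\kk_2$ with
\begin{equation}\label{ltwo}
\int_\R\norm{\tilde O\tilde\Phi_1(p)^{1/2}-\tilde\Phi_2(p)^{1/2}\tilde O}_2^2\,dp<\infty.
\end{equation}
\end{thm}

\begin{proof}
Given $O$, we use it to identify the real spaces $\kk_1$ and $\kk_2$. Put $F_i=\tilde\Phi_i^{1/2}(D)$ and $N_i(r)=\norm{\tilde\Phi_i^{1/2}(\cdot+r)-\tilde\Phi_i^{1/2}}_{L^2}$. The function $N_i$ is finite, measurable, even and subadditive, hence $O(1+|r|)$. For $\eta\in C_c^\infty(\R)$, acting by multiplication, $\norm{[F_i,\eta]}_2^2$ is a constant multiple of $\int|\hat\eta(r)|^2N_i(r)^2dr$, so it is finite. Also, for $\eta\neq0$, \eqref{ltwo} holds if and only if $\eta(F_1-F_2)$ is Hilbert--Schmidt.

Suppose that the flows are cocycle conjugate. Take $O$ from Theorem \ref{rigid}, and put $P=P_{(0,1)}$. By Theorem \ref{qf}(i), $|F_1P|-|F_2P|$ is Hilbert--Schmidt. If $\eta$ is supported in $(0,1)$, then \eqref{lip} gives $\norm{\,|F_iP|\eta-\eta F_i}_2\leq2\norm{[F_i,\eta]}_2$. So $\eta(F_1-F_2)$ is Hilbert--Schmidt.

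Conversely assume \eqref{ltwo}, and put $G_i=\tilde A_i^{1/2}=|F_iP_+|$. By \eqref{lip}, $G_i\eta-\eta G_{i'}$ is Hilbert--Schmidt for all $i,i'\in\{1,2\}$ and $\eta\in C_c^\infty(\R)$. Let $\vartheta$ be a smooth real function which equals $0$ on $[0,T]$ and $\pi/2$ outside a compact set. Consider the orthogonal map
$$W=\begin{pmatrix}\cos\vartheta&-\sin\vartheta\\ \sin\vartheta&\cos\vartheta\end{pmatrix}:K_1\oplus K_2\to K_2\oplus K_1.$$
Since $\cos\vartheta$ and $1-\sin\vartheta$ lie in $C_c^\infty(\R)$, the operator $\tilde W(G_1\oplus G_2)-(G_2\oplus G_1)\tilde W$ is Hilbert--Schmidt. So $\bog_W$ extends to a graded isomorphism $\m_{A_1}\gt\m_{A_2}\to\m_{A_2}\gt\m_{A_1}$, and it agrees with $\bog_O$ on $\A(K_1(0,T))\gt1$. Tensoring with $\n$ and using Lemma \ref{univ}, we obtain ($*$). Propositions \ref{absorb} and \ref{inter} finish the proof.
\end{proof}

Theorem \ref{slow} suggests that all the flows in Theorem \ref{toep} might be classified by \eqref{ltwo}, and Theorem \ref{rigid} suggests local quasi-equivalence instead. We end by disproving both statements.

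For a bounded function $w$ with $|w|\leq1$, let $A_w$ be the Toeplitz covariance of rank $4$ with symbol
$$\Phi_w=\begin{pmatrix}1/2&\bar w/4\\ w/4&1/2\end{pmatrix}\oplus\begin{pmatrix}2/3&0\\0&3/4\end{pmatrix}.$$
Its spectrum lies in $[\frac14,\frac34]$, so it is mixed. It is aperiodic, since $\Sigma(A_w)$ contains $\{\log2,\log3\}\times\R$.

\begin{prop}\label{counter}
Let $w$ be a Blaschke product for the lower half-plane with zeros $\operatorname{sgn}(n)|n|^{2/3}-i$, $n\in\Z$, and let $w'(p)=e^{-ip}w(p)$.
\begin{itemize}
\item[(i)] $\alpha^{A_w}\sim\alpha^{A_{w'}}$, but $\Phi_w$ and $\Phi_{w'}$ satisfy \eqref{ltwo} for no $O$.
\item[(ii)] $\omega_{A_w}$ and $\omega_{A_0}$ are quasi-equivalent on every $\A(K(0,T))$, but $\alpha^{A_w}\not\sim\alpha^{A_0}$.
\end{itemize}
\end{prop}

\begin{proof}
Each zero with real part within distance $1$ of $p$ contributes a factor at most $\frac12$ to $|w(p-i)|$. The number of such zeros grows like $|p|^{1/2}$. So $w(\cdot-i)$ is square integrable and tends to $0$ at infinity. The operator $S=w(D)|_K$ is an isometry of $K$, and $e^{-x}S=w(D-i)e^{-x}$ on $K$. Hence $P_{(0,T)}S$ is Hilbert--Schmidt for every $T$. The same is true of $S'=T_1S$. As the spectra stay away from $0$ and $1$, we may omit the square roots in Theorem \ref{qf}(i).

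(i) Put $P=P_{(0,T)}$ and $X=(1-P)S$. Then $1-X^*X$ is of trace class. The range of $X$ has infinite codimension in $(1-P)K$, because $P_{(T,T+1)}X$ is compact. Extend the polar part of $X$ over its finite-dimensional kernel. This gives an isometry $S_1$, with $S_1-S$ Hilbert--Schmidt, whose range has infinite codimension in $(1-P)K$. Construct $S_1'$ from $S'$ in the same way. There is then a unitary $V$ with $VP=P$ and $VS_1=S_1'$. The unitary $1\oplus V\oplus1\oplus1$ is the identity on $K(0,T)$, and it carries $A_w$ to a Hilbert--Schmidt perturbation of $A_{w'}$. So Theorem \ref{toep}(iii) holds with $O=1$.

By the symmetry of the zeros, $w(-p)$ is a constant multiple of $\overline{w(p)}$. So the entries of $\tilde\Phi_w$ are linear combinations of $1,w,\bar w$. If \eqref{ltwo} held, then $w'-c_1-c_2w-c_3\bar w$ would be in $L^2$ for some constants $c_i$. The same would then be true of $e^{-ip}-c_2-c_1\bar w-c_3\bar w^2$, and the Poisson integral of this function at $p-i$ would tend to $0$ as $p\to\infty$. But it equals $e^{-1-ip}-c_2+o(1)$.

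(ii) The first assertion holds because $P_{(0,T)}(A_w-A_0)P_{(0,T)}$ is Hilbert--Schmidt. Suppose that the flows are cocycle conjugate, and put $P=P_{(0,1)}$. Theorem \ref{toep} and its proof give a graded isomorphism $\m_{A_0}\to\m_{A_w}$ which preserves the algebras of $(0,1)$ and of $(1,\infty)$. Since $A_0$ commutes with $P$, $\bog_{1-2P}$ extends to $\m_{A_0}$. It acts as $\gamma$ on the first of these algebras and trivially on the second. So it extends to $\m_{A_w}$ too, and $[P,A_w]$ is Hilbert--Schmidt. This is impossible, since $(1-P)SP=SP-PSP$ is not compact.
\end{proof}

\begin{rem}\label{scope}
Aperiodicity cannot be dropped from Theorem \ref{slow}. The scalar symbol $\frac12$ gives a factor of type II$_1$. A small non-zero continuous perturbation with compact support gives one of type III$_1$, by Proposition \ref{absorb}. For non-constant mixed symbols which have infinite rank or are not aperiodic, we have proved only the necessary conditions of Theorem \ref{rigid}. We say nothing about symbols with $\int\tr(\Phi-\Phi^2)<\infty$, which include those of all Toeplitz CAR flows on type I factors. Outside the slowly varying class, we do not know how to express Theorem \ref{toep}(iii) by a formula in the symbols.
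\end{rem}

\end{document}
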